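\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsc{Hamiltonian Cycles in the Face Lattices of\\ Simple, Simplicial and Cubical Polytopes}}
\author{Claude}
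\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behrooznia, Brenner, Merino, M\"utze, Rieck and Verciani conjectured that the cover graph of the face lattice of a convex polytope has a Hamiltonian cycle.
We prove this in every dimension for all simple, all simplicial and all cubical polytopes, and more generally for all polytopes whose facets are products of simplices and for their polars.
The proof sorts the faces once by their lowest and once by their highest vertex, refines both decompositions into hypercubes, and applies Fink's theorem on perfect matchings of the hypercube.
The method also applies to shellable simplicial spheres and to complete simplicial fans.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gray codes for faces}
This paper is about listing all the faces of a convex polytope so that each step passes to a facet of the current face, or to a face of which the current face is a facet.
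We show that such a listing exists, and closes up to a cycle, whenever the polytope is simple, simplicial or cubical.

The faces of a polytope $P$, including $\emptyset$ and $P$, form a lattice $L(P)$.
We write $H(P)$ for its cover graph, in which two faces are adjacent if one contains the other and their dimensions differ by one.
A cyclic listing as above is a Hamiltonian cycle in $H(P)$.
If $P$ is a simplex, then $H(P)$ is a hypercube, and the binary reflected Gray code is such a cycle.
Other polytopes lead to Gray codes for other objects: ordered set partitions for the permutahedron, and dissections of a polygon for the associahedron.
See \cite{Mutze} for a survey of combinatorial Gray codes.

The graph $H(P)$ is bipartite, and the Euler--Poincar\'e formula says that its two sides have the same size.
The following conjecture can therefore be read as a strengthening of that formula.

\begin{conjecture}[{\cite[Conjecture 1]{Listing}}]\label{conj}
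For every polytope $P$ of dimension at least one, the graph $H(P)$ has a Hamiltonian cycle.
\end{conjecture}

It is proved in \cite{Listing} for polytopes of dimension at most three and for several explicit families in higher dimensions.
Polarity turns the face lattice upside down, so the conjecture holds for a polytope exactly when it holds for its polar.

\subsection{Sources and targets}
A generic linear functional gives each nonempty face a lowest vertex, its \emph{source}, and a highest vertex, its \emph{target}.
Sorting the faces by source and sorting them by target gives two decompositions of the face lattice.
We look for a cycle which uses them in turn: one step preserves the source, the next preserves the target, and so on.

For a simple polytope, the faces with a given source span a hypercube in the cover graph, and so do the faces with a given target.
Hypercubes are very flexible.
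Fink \cite{Fink} showed that, however the vertices of a hypercube are paired up, some perfect matching of the hypercube completes the pairing to a single cycle.
As a result, the existence of a Hamiltonian cycle reduces to a question of connectivity, which the graph of the polytope answers.

\subsection{Prodsimplicial polytopes}
We call a polytope \emph{prodsimplicial} if each of its facets is combinatorially equivalent to a product of simplices.\footnote{The term is borrowed from the prodsimplicial complexes of \cite{Kozlov}.}
Different facets may be different products.
Simplicial and cubical polytopes are the two extreme cases.
Further examples are the sections of simplicial polytopes by hyperplanes which avoid the vertices, and the Minkowski sums of full-dimensional simplicial polytopes in general relative position.

In the polar of a prodsimplicial polytope, the faces with a given source need not span a hypercube.
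For instance, at a vertex $v$ of a $3$-polytope with one falling edge and three rising edges $e,f,e'$, they span the grid
\[
\xymatrix@R=1.2em{
A \ar@{-}[r]\ar@{-}[d] & f \ar@{-}[r]\ar@{-}[d] & A'\ar@{-}[d] \\
e \ar@{-}[r] & v\ar@{-}[r] & e'}
\]
where $A$ and $A'$ are $2$-faces.
Fink's theorem fails for this grid, as the pairing by vertical edges shows.
The grid can be cut into a square and an edge in two ways, but each cut destroys some connections.
Our main task is to choose the cuts at all vertices so that enough connections survive.
We do this one dimension at a time, using matroid intersection for the edges and Hall's theorem for the higher faces.

\subsection{Main results}
We prove the following.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $Q$ be a polytope of dimension at least one whose polar is prodsimplicial, and fix a linear functional which is injective on the vertices of $Q$.
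The nonempty faces of $Q$ can be listed without repetition as $F_1,\ldots,F_n$ so that:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $F_1$ is the lowest and $F_n$ is the highest vertex of $Q$;
\item $F_i$ and $F_{i+1}$ are adjacent in $H(Q)$ for $1\le i<n$;
\item $F_i$ and $F_{i+1}$ have the same source if $i$ is odd, and the same target if $i$ is even.
\end{enumerate}
\end{theorem}

The empty face closes this list to a cycle.
Since the simple polytopes are the polars of the simplicial ones, we obtain:

\begin{corollary}\label{intro-cor}
Conjecture \ref{conj} holds for all prodsimplicial polytopes and their polars.
In particular, it holds for all simplicial, all simple and all cubical polytopes.
\end{corollary}

This includes the graph associahedra of arbitrary graphs, all nestohedra, the permutahedra and generalized associahedra of all finite types, and all cubical zonotopes.
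It also includes the convex hull of any finite set of at least two points in general position.

For simple polytopes, half of the cycle can be prescribed in advance.

\begin{theorem}[Theorem \ref{simple}, Corollary \ref{count}]
Let $Q$ be a simple $d$-polytope, $d\ge1$, with a linear functional which is injective on its vertices.
Let $M$ be a perfect matching of $H(Q)$ which pairs $\emptyset$ with the lowest vertex and otherwise pairs only faces with the same target.
Then $M$ extends to a Hamiltonian cycle.
Consequently, every edge of $H(Q)$ lies on a Hamiltonian cycle, and $H(Q)$ has at least $\prod_{k=1}^d \mu_k^{h_k}$ Hamiltonian cycles, where $(h_0,\ldots,h_d)$ is the $h$-vector of $Q$ and $\mu_k$ is the number of perfect matchings of the $k$-cube.
\end{theorem}

In the simplicial case convexity can be relaxed.

\begin{theorem}[Corollary \ref{spheres}]
Let $\Delta$ be a shellable simplicial sphere, or the simplicial complex of a complete simplicial fan.
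The cover graph of the face poset of $\Delta$, with the empty face included and a greatest element adjoined, has a Hamiltonian cycle.
\end{theorem}

We do not decide Conjecture \ref{conj} for arbitrary polytopes.
Our construction depends on the structure of the facets, and it does not cover general zonotopes, for example.

\subsection{Relation to other work}
Behrooznia, Brenner, Merino, M\"utze, Rieck and Verciani \cite{Listing} verify their conjecture for simplices, hypercubes, permutahedra of types $A$ and $B$, associahedra, cyclic polytopes, graph associahedra of chordal graphs, quotientopes and $3$-polytopes.
All but the last two of these families consist of simple or simplicial polytopes, and so are covered by Corollary \ref{intro-cor}.
Beyond dimension three, their constructions use a recursive description of the family in question.
In several cases this gives a loopless algorithm, which our argument does not.
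We know of no earlier result for all simple, all simplicial or all cubical polytopes of any dimension $d\ge4$.

The decomposition of the faces of a simple polytope by a linear functional is classical.
It is polar to the shelling of Bruggesser--Mani \cite{BM}, and it underlies the work of McMullen \cite{McMullen} and Kalai \cite{Kalai}.
For the analogous decomposition of a complete simplicial fan, see Kleinschmidt--Smilansky \cite{KS} and Kleinschmidt--Onn \cite{KO}.

Fink proved his theorem in order to settle a conjecture of Kreweras \cite{Kreweras}.
Gregor \cite{Gregor} extended it to a hypercube which is partitioned into subcubes, and Romaniello \cite[Section 2]{Romaniello} gives a composition lemma of the same kind for disjoint graphs with Fink's property.
Our Proposition \ref{twopartitions} is a symmetric variant of these results and rests on the same exchange argument.
What is new here is its use for face lattices, and the construction of the two partitions in Sections \ref{sec:bundles}--\ref{sec:main}.

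\subsection{Notation and terminology}
Polytopes are convex, and graphs and simplicial complexes are finite.
We refer to \cite{Ziegler} for the basic theory of polytopes.

\begin{notation}
The following conventions are in force throughout.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item Graphs are simple. Multigraphs may have loops and parallel edges.
\item We write $\square^k$ for the $k$-cube, the graph on $\{0,1\}^k$ in which two strings are adjacent if they differ in one coordinate.
\item The members of a partition are called its blocks. A \emph{pairing} is a partition all of whose blocks have two elements. A perfect matching of a graph is a pairing of its vertices by edges.
\item If $v$ is a vertex of a polytope $Q$, we write $E(v)$ for the set of edges of $Q$ which contain $v$. If $F$ is a face containing $v$, we write $E_v(F)$ for the set of those edges in $E(v)$ which lie in $F$.
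\end{enumerate}
\end{notation}

\section{Cube partitions}

\subsection{Linked pairings}
In this subsection we state Fink's theorem and put it in the form of an exchange step.

\begin{definition}
Let $\mA$ and $\mB$ be partitions of a nonempty finite set $V$.
Consider the smallest equivalence relation on $V$ under which any two elements in a common block of $\mA$, or in a common block of $\mB$, are equivalent.
We say that $\mA$ and $\mB$ are \emph{linked} if this relation has only one class.
\end{definition}

\begin{remark}
Two pairings $M$ and $N$ of $V$ define a multigraph $M\sqcup N$ on $V$.
Its components are cycles which alternate between $M$ and $N$, where a common pair counts as a cycle of length two.
So $M$ and $N$ are linked if and only if $M\sqcup N$ is a single cycle.
\end{remark}

The next result is due to Fink \cite{Fink}, apart from the trivial case $k=1$.
His short proof is reproduced in Appendix \ref{appendix}.

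\begin{theorem}[Fink]\label{fink}
Let $k\ge1$.
Every pairing of the vertices of $\square^k$ is linked with some perfect matching of $\square^k$.
\end{theorem}

\begin{definition}
Let $G$ be a graph.
A \emph{cube} in $G$ is a set of vertices which induces a subgraph isomorphic to $\square^k$ for some $k\ge1$.
A \emph{cube partition} of $G$ is a partition of its vertex set into cubes.
\end{definition}

Thus a single vertex is not a cube, and every perfect matching is a cube partition.

\begin{lemma}\label{exchange}
Let $M$ and $N$ be linked pairings of the vertices of a graph $G$, and let $C$ be a cube in $G$ which is a union of pairs of $N$.
The pairs of $N$ inside $C$ can be replaced by a perfect matching of the subgraph induced on $C$ so that the resulting pairing is still linked with $M$.
\end{lemma}

\begin{proof}
Delete the pairs of $N$ inside $C$ from the cycle $M\sqcup N$.
What remains is a family of disjoint paths, each of length at least one, which cover all vertices of $G$ and whose ends are exactly the elements of $C$.
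Let $R$ be the pairing of $C$ formed by the two ends of each path.
By Theorem \ref{fink} there is a perfect matching $N'$ of the subgraph induced on $C$ such that $R\sqcup N'$ is a single cycle.
Replacing each pair of $R$ by its path gives a single cycle through all vertices of $G$.
It consists of $M$, of $N'$, and of the pairs of $N$ outside $C$.
\end{proof}

\subsection{Linked cube partitions give Hamiltonian cycles}

\begin{proposition}\label{twopartitions}
Let $G$ be a graph with more than two vertices, and let $\mA$ and $\mB$ be linked cube partitions of $G$.
Then $G$ has a Hamiltonian cycle which is the disjoint union of a perfect matching refining $\mA$ and a perfect matching refining $\mB$.
\end{proposition}

\begin{proof}
Form a bipartite multigraph with one node for each block of $\mA$ and one node for each block of $\mB$.
It has one edge for each vertex $x$ of $G$, joining the block of $\mA$ and the block of $\mB$ which contain $x$.
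This multigraph is connected because $\mA$ and $\mB$ are linked.
Its degrees are the sizes of the blocks, and these are even.
So it has a closed Euler tour.

The tour orders the vertices of $G$ cyclically, and passes from one to the next alternately at a block of $\mA$ and at a block of $\mB$.
The transitions of the first kind form a pairing $M$ which refines $\mA$, those of the second kind form a pairing $N$ which refines $\mB$, and $M$ and $N$ are linked.

Apply Lemma \ref{exchange} to each block of $\mB$ in turn.
This leaves $M$ unchanged and turns $N$ into a perfect matching of $G$ which refines $\mB$ and is linked with $M$.
Now interchange the roles of $M$ and $N$, and do the same for each block of $\mA$.
We arrive at two linked perfect matchings of $G$.
Their union is a single cycle through all vertices, and its length is greater than two.
\end{proof}

\subsection{Two selection lemmas}
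The choices in Section \ref{sec:main} will be made by means of the two lemmas below.
The first uses the matroid intersection theorem of Edmonds \cite{Edmonds}:

\begin{theorem}[Edmonds]\label{edmonds}
Let $r_1$ and $r_2$ be the rank functions of two matroids on a finite set $Y$.
The largest size of a common independent set is $\min_{A\subseteq Y}\bigl(r_1(A)+r_2(Y\setminus A)\bigr)$.
\end{theorem}

To avoid confusion with the vertices and edges of a polytope, we speak of the nodes and arcs of the multigraph in the next statement.
An arc \emph{crosses} a partition of the nodes if its ends lie in different blocks.

\begin{lemma}\label{deletion}
Let $\Gamma$ be a multigraph whose arc set is the disjoint union of a set of \emph{fixed} arcs and of sets $Y_1,\ldots,Y_p$, each of size at least two.
Suppose that every partition of the nodes into $k$ blocks which is crossed by no fixed arc is crossed by at least $2(k-1)$ arcs.
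Then one can delete one arc from each $Y_i$ so that the remaining multigraph is connected.
\end{lemma}

\begin{proof}
Contract the fixed arcs.
We obtain a multigraph $\Gamma'$ with arc set $Y=Y_1\sqcup\cdots\sqcup Y_p$ and with $n$ nodes, say.
Let $r_1$ be the rank function of its graphic matroid.
Let $r_2$ be the rank function of the partition matroid whose independent sets are the subsets of $Y$ containing no $Y_i$.
Since $|Y_i|\ge2$, every $Z\subseteq Y$ satisfies
\[
r_2(Z)=\sum_{i=1}^p\min\bigl(|Z\cap Y_i|,\,|Y_i|-1\bigr)\ge \frac{|Z|}{2}.
\]
Let $A\subseteq Y$, and let $k$ be the number of components of the spanning subgraph of $\Gamma'$ with arc set $A$, so that $r_1(A)=n-k$.
These components define a partition of the nodes of $\Gamma$ which is crossed by no fixed arc and by no arc of $A$.
Hence $|Y\setminus A|\ge2(k-1)$, and
\[
r_1(A)+r_2(Y\setminus A)\ge(n-k)+(k-1)=n-1.
\]
By Theorem \ref{edmonds}, $\Gamma'$ has a spanning tree which contains no $Y_i$.
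Delete from each $Y_i$ an arc outside this tree.
\end{proof}

\begin{lemma}\label{hall}
Let $(K_i)_{i\in I}$ be a finite family of finite sets, each of size at least two, such that no element lies in $K_i$ for more than two indices $i$.
Then there are pairwise distinct elements $x_i\in K_i$, $i\in I$.
\end{lemma}

\begin{proof}
For $J\subseteq I$ we have $2|J|\le\sum_{i\in J}|K_i|\le2\,\bigl|\bigcup_{i\in J}K_i\bigr|$.
So Hall's marriage theorem \cite{Hall} applies.
\end{proof}

\section{Face lattices as unions of cubes}

\subsection{Oriented polytopes}

\begin{definition}
An \emph{oriented polytope} is a polytope $Q$ of dimension at least one, together with a linear functional $\varphi$ which is injective on its vertices.
The \emph{source} $s(F)$ and the \emph{target} $t(F)$ of a nonempty face $F$ are the vertices of $F$ at which $\varphi$ is smallest and largest, respectively.
\end{definition}

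\begin{notation}
Let $Q$ be an oriented polytope.
We abbreviate $s=s(Q)$ and $t=t(Q)$, and call the other vertices \emph{inner}.
For a vertex $v$, let $L^+(v)$ be the set of faces with source $v$, and let $L^-(v)$ be the set of faces with target $v$.
For $\eps\in\{+,-\}$ put $E^\eps(v)=E(v)\cap L^\eps(v)$.
The edges in $E^+(v)$ are \emph{rising} at $v$, and those in $E^-(v)$ are \emph{falling} at $v$.
\end{notation}

\begin{remark}\label{local}
A polytope lies in the cone spanned by its edges at any one of its vertices \cite[Section 3.2]{Ziegler}.
Hence a face $F$ containing $v$ belongs to $L^\eps(v)$ if and only if $E_v(F)\subseteq E^\eps(v)$.
\end{remark}

\begin{lemma}\label{parity}
Let $Q$ be an oriented polytope and $v\ne t$ a vertex.
Then $|L^+(v)|$ is even.
\end{lemma}

\begin{proof}
Let $c<\varphi(t)$ be a real number which is not the value of $\varphi$ at a vertex, and put $Q_c=Q\cap\{\varphi\ge c\}$.
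The nonempty faces of $Q_c$ are the nonempty faces of $Q$ contained in $\{\varphi>c\}$, together with the two faces $F\cap\{\varphi\ge c\}$ and $F\cap\{\varphi=c\}$ for each face $F$ of $Q$ which meets $\{\varphi=c\}$.
By the Euler--Poincar\'e formula, $Q_c$ has an odd number of nonempty faces, itself included.
So an odd number of nonempty faces $F$ of $Q$ satisfy $\varphi(s(F))>c$.
Taking $c$ just below and just above $\varphi(v)$ exhibits $|L^+(v)|$ as a difference of two odd numbers.
\end{proof}

\subsection{Simple polytopes}
We begin with the case in which no cutting is necessary.

\begin{construction}\label{simplepartitions}
Let $Q$ be a simple oriented polytope.
For each vertex $v$, the map $F\mapsto E_v(F)$ is an isomorphism from the poset of faces containing $v$ to the poset of all subsets of $E(v)$.
By Remark \ref{local}, the set $L^\eps(v)$ induces in $H(Q)$ a copy of $\square^k$ with $k=|E^\eps(v)|$.
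We have $k=0$ only for $L^+(t)=\{t\}$ and $L^-(s)=\{s\}$.
Adjoining the empty face to these two sets, we obtain cube partitions
\[
\mC^+=\{L^+(v):v\ne t\}\cup\bigl\{\{\emptyset,t\}\bigr\},
\qquad
\mC^-=\{L^-(v):v\ne s\}\cup\bigl\{\{\emptyset,s\}\bigr\}
\]
of $H(Q)$.
\end{construction}

\begin{theorem}\label{simple}
Let $Q$ be a simple oriented polytope.
Every perfect matching $M$ of $H(Q)$ which refines $\mC^-$ is contained in a Hamiltonian cycle of $H(Q)$.
\end{theorem}

\begin{proof}
Let $v\ne s$ be a vertex.
The neighbours of $v$ in $L^-(v)$ are the falling edges at $v$, so $M$ pairs $v$ with such an edge $e$.
This edge lies in the same block of $\mC^+$ as the lower vertex $s(e)$.
By induction on the height, every vertex is equivalent to $s$ under the relation generated by $M$ and $\mC^+$.
Each block of $\mC^+$ contains a vertex, so $M$ and $\mC^+$ are linked.
Now apply Proposition \ref{twopartitions}, and note that the only pairing which refines $M$ is $M$ itself.
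\end{proof}

Recall that the entry $h_k$ of the $h$-vector of a simple polytope is the number of vertices with exactly $k$ falling edges.

\begin{corollary}\label{count}
Let $Q$ be a simple $d$-polytope, $d\ge1$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item Every edge of $H(Q)$ lies on a Hamiltonian cycle.
\item The graph $H(Q)$ has at least $\prod_{k=1}^d\mu_k^{h_k}$ Hamiltonian cycles, where $\mu_k$ is the number of perfect matchings of $\square^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Let $F\subset F'$ be adjacent faces.
If $F=\emptyset$, orient $Q$ so that $F'=s$.
Otherwise orient $Q$ so that $t\in F$.
In both cases $F$ and $F'$ lie in one block of $\mC^-$.
Every edge of a cube lies in a perfect matching of that cube, so $\{F,F'\}$ lies in a perfect matching which refines $\mC^-$.

(2): The product counts the perfect matchings which refine $\mC^-$.
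They all contain $\{\emptyset,s\}$.
A cycle has at most one perfect matching through a given edge, so no two of them lie in the same Hamiltonian cycle.
\end{proof}

\subsection{Bundles of edges}\label{sec:bundles}
From here to the end of Section \ref{sec:main}, unless stated otherwise, $Q$ is an oriented polytope of dimension $d\ge2$ whose polar is prodsimplicial.

\begin{lemma}\label{bundles}
For each vertex $v$ of $Q$ there is a partition of $E(v)$ into sets of size at least two, called the \emph{bundles} at $v$, with the following property.
The map $F\mapsto E_v(F)$ is an isomorphism from the poset of faces $F\ne Q$ containing $v$ to the poset of subsets of $E(v)$ which contain no bundle.
In particular, $\dim F=|E_v(F)|$ for these faces.
\end{lemma}

\begin{proof}
By polarity, the poset of faces $F\ne Q$ containing $v$ is opposite to the poset of nonempty faces of a facet of the polar.
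This facet is combinatorially a product of simplices with disjoint vertex sets $B_1,\ldots,B_p$, and we may assume that $|B_i|\ge2$.
A nonempty face of the product is a choice of a nonempty subset of each $B_i$.
Passing to complements identifies our poset with the poset of subsets of $B_1\sqcup\cdots\sqcup B_p$ which contain no $B_i$.
Here $v$ corresponds to the empty set and the edges at $v$ correspond to the singletons.
So the identification is the map $F\mapsto E_v(F)$.
\end{proof}

\begin{definition}
A bundle at $v$ is \emph{mixed} if it contains both a rising and a falling edge, and \emph{pure} otherwise.
\end{definition}

\begin{lemma}\label{mixed}
Every inner vertex has a mixed bundle.
\end{lemma}

\begin{proof}
Suppose that all bundles at the inner vertex $v$ are pure.
Since $Q\notin L^+(v)$, Remark \ref{local} and Lemma \ref{bundles} give
\[
|L^+(v)|=\prod_{B}\bigl(2^{|B|}-1\bigr),
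\]
where $B$ runs through the bundles contained in $E^+(v)$.
This number is odd, which contradicts Lemma \ref{parity}.
\end{proof}

When we cut $L^\eps(v)$ into cubes, one edge of each pure bundle will be separated from $v$.
The next proposition shows that we can afford this.

\begin{notation}
Let $\Gamma$ be the graph whose nodes are the vertices and the edges of $Q$.
It has an arc $(v,e)$ for each vertex $v$ and each $e\in E(v)$, and one further arc joining $s$ and $t$.
\end{notation}

\begin{proposition}\label{skeleton}
One can choose an edge $e_{v,B}\in B$, for each vertex $v$ and each pure bundle $B$ at $v$, so that $\Gamma$ remains connected when all the arcs $(v,e_{v,B})$ are deleted.
\end{proposition}

\begin{proof}
We apply Lemma \ref{deletion}.
The fixed arcs are the arc joining $s$ and $t$, and the arcs $(v,e)$ for which $e$ lies in a mixed bundle at $v$.
The sets $Y_i$ are the sets $\{(v,e):e\in B\}$, where $v$ is a vertex and $B$ is a pure bundle at $v$.

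Consider a partition of the nodes into $k$ blocks which is crossed by no fixed arc.
One block contains both $s$ and $t$.
Let $D$ be any of the other $k-1$ blocks.
Choose $X\in D$ whose source $v$ is as low as possible.
We claim that $v\notin D$.
Otherwise $v$ is inner, so by Lemma \ref{mixed} some falling edge $e$ at $v$ lies in a mixed bundle.
The arc $(v,e)$ is fixed, so $e\in D$.
But $s(e)$ is lower than $v$, contrary to the choice of $X$.
This proves the claim.
It follows that $X$ is an edge of $Q$ and that the arc $(s(X),X)$ crosses the partition.
By symmetry, $D$ also contains an edge $X'$ such that the arc $(t(X'),X')$ crosses the partition.

An arc $(v,e)$ determines the block containing $e$, and it determines whether $v$ is the source or the target of $e$.
Hence the $2(k-1)$ crossing arcs which we have found are distinct.
\end{proof}

\subsection{Splitting into cubes}
We now describe a way to cut the sets $L^\eps(v)$ into cubes which leaves at least two options at every step.

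\begin{definition}
Let $v$ be a vertex and $\eps\in\{+,-\}$.
A \emph{piece} of sign $\eps$ at $v$ is a pair $(S,T)$ with $S\subseteq T\subseteq E^\eps(v)$ such that every bundle at $v$ which is contained in $T$ has at least two elements outside $S$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The \emph{faces} of the piece are the faces $F\ne Q$ containing $v$ such that $S\subseteq E_v(F)\subseteq T$.
\item The \emph{root} of the piece is its smallest face, the one with $E_v(F)=S$. It exists because $S$ contains no bundle.
\item A bundle at $v$ is \emph{active} if it is contained in $T$. The piece is \emph{finished} if no bundle is active.
\end{enumerate}
The \emph{initial piece} of sign $\eps$ at $v$ is $(\emptyset,E^\eps(v))$.
\end{definition}

\begin{remark}\label{finished}
The set of faces of the initial piece is $L^\eps(v)\setminus\{Q\}$.
By Lemma \ref{bundles}, the faces of a finished piece $(S,T)$ induce in $H(Q)$ a copy of $\square^k$ with $k=|T\setminus S|$.
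\end{remark}

\begin{construction}\label{split}
Let $(S,T)$ be a piece, let $B$ be an active bundle and let $e\in B\setminus S$.
To \emph{split} the piece along $e$ is to replace it by its \emph{old part} $(S,T\setminus\{e\})$ and its \emph{new part} $(S\cup\{e\},T')$, where
\[
T'=\begin{cases}
T&\text{if }|B\setminus S|\ge3,\\
T\setminus\{e'\}&\text{if }B\setminus S=\{e,e'\}.
\end{cases}
\]
The bundle $B$ is inactive in the old part.
In the new part it is active only in the first case, and then it still has at least two elements outside $S\cup\{e\}$.
The other bundles are not affected, so both parts are pieces.

The faces of the old part are the faces of $(S,T)$ which do not contain $e$.
The faces of the new part are those which do: in the second case such a face cannot contain $e'$, as it would then contain all of $B$.
So the two parts partition the faces of $(S,T)$.
\end{construction}

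\begin{lemma}\label{singletons}
Split the initial piece of sign $\eps$ at $v$ repeatedly, in any way, until all pieces are finished.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item If $v$ is inner, then each of the resulting pieces has more than one face.
\item If $(v,\eps)$ is $(s,+)$ or $(t,-)$, then exactly one of the resulting pieces has only one face, and that face is a facet of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a piece $(S,T)$ \emph{tight} if every element of $T\setminus S$ lies in an active bundle.
A finished piece is tight if and only if it has only one face.

An element of $T\setminus S$ in an inactive bundle is not affected by a splitting.
So both parts of a piece which is not tight are again not tight.
Suppose that a tight piece is split along $e\in B\setminus S$.
The old part is not tight, because $B$ has become inactive and $B\setminus(S\cup\{e\})$ is nonempty.
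The new part is tight, because either $B$ remains active or $B\cap T'\subseteq S\cup\{e\}$.
Thus the number of tight pieces never changes.

(1): By Lemma \ref{mixed}, the set $E^\eps(v)$ meets a mixed bundle, and this bundle is inactive.
So the initial piece is not tight.

(2): Here $E^\eps(v)=E(v)$, so the initial piece is tight, and exactly one finished piece $(S,T)$ has $S=T$.
An element is removed from the second entry of a piece only if its bundle is active, and the removal makes that bundle inactive.
Hence $T$ omits exactly one element of each bundle.
By Lemma \ref{bundles} it corresponds to a face which is maximal among the faces $F\ne Q$ containing $v$, that is, to a facet.
\end{proof}

\begin{construction}\label{partitions}
Suppose that all initial pieces have been split until all pieces are finished.
For each sign, the sets of faces of the resulting pieces partition $L(Q)\setminus\{\emptyset,Q\}$.
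The initial pieces for $(t,+)$ and $(s,-)$ have the single faces $t$ and $s$.
So by Remark \ref{finished} and Lemma \ref{singletons}, all blocks of either partition are cubes except for two singletons.
One singleton consists of a facet, and we adjoin $Q$ to it.
The other is $\{t\}$ for the sign $+$ and $\{s\}$ for the sign $-$, and we adjoin $\emptyset$ to it.
We obtain cube partitions $\mC^+$ and $\mC^-$ of $H(Q)$.

Apart from $\{\emptyset,t\}$, each block of $\mC^+$ consists of faces with the same source.
Apart from $\{\emptyset,s\}$, each block of $\mC^-$ consists of faces with the same target.
\end{construction}

\subsection{Prodsimplicial face lattices are Hamiltonian}\label{sec:main}

\begin{proposition}\label{linked}
The splittings can be chosen so that the partitions $\mC^+$ and $\mC^-$ of Construction \ref{partitions} are linked.
\end{proposition}

\begin{proof}
We start from the initial pieces, at all vertices and of both signs, and split in rounds $m=1,\ldots,d$.
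Round $m$ treats all pieces whose root has dimension $m-1$.
For such a piece $(S,T)$, with active bundles $B_1,\ldots,B_p$, we choose edges $e_i\in B_i\setminus S$.
We split the piece along $e_1$, then split the old part along $e_2$, and so on.
This is possible because passing to the old part changes neither $S$ nor the other active bundles.
The outcome is the finished piece $(S,T\setminus\{e_1,\ldots,e_p\})$ and $p$ new pieces, whose roots have dimension $m$ and correspond to the sets $S\cup\{e_i\}$.
Roots have dimension less than $d$, so all pieces are finished after round $d$.
Moreover, for $m\ge1$ the final roots of dimension $m$ are exactly those created in round $m$.
It remains to make the choices.

Round $1$ treats the initial pieces.
Their active bundles are the pure bundles, and each pure bundle at $v$ is active for exactly one sign.
We choose the edges $e_{v,B}$ of Proposition \ref{skeleton}.

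Now let $m\ge2$.
For each piece $(S,T)$ treated in round $m$ and each of its active bundles $B$, consider the set of faces corresponding to
\[
S\cup\{e\},\qquad e\in B\setminus S.
\]
We call it a \emph{candidate set}.
Since $|B\setminus S|\ge2$, none of the sets $S\cup\{e\}$ contains a bundle, and the candidate set consists of at least two faces of the piece.
The candidate sets of different bundles of one piece are disjoint, and different pieces of the same sign have no face in common.
So each face lies in at most one candidate set of each sign.
By Lemma \ref{hall} we can choose pairwise distinct faces from the candidate sets, and we take these as the new roots.
Consequently, no face of dimension at least two is a root for both signs.

Let $\sim$ be the equivalence relation generated by the resulting partitions $\mC^+$ and $\mC^-$.
Then $s\sim\emptyset\sim t$.
The finished piece of sign $\eps$ with root $v$ contains all edges in $E^\eps(v)$ other than the $e_{v,B}$.
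So $v\sim e$ for every arc $(v,e)$ of $\Gamma$ which was not deleted in Proposition \ref{skeleton}.
By that proposition, all faces of dimension at most one are equivalent.

Finally, let $F$ be a face of dimension at least two.
If $F=Q$, then $F$ shares a block with a facet.
Otherwise there is a sign for which $F$ is not the root of its piece, and $F$ is equivalent to that root.
In both cases $F$ is equivalent to a face of smaller dimension.
By induction on the dimension, all faces are equivalent.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be an oriented polytope of any dimension $d\ge1$ whose polar is prodsimplicial.
Then $H(Q)$ has a Hamiltonian cycle $\emptyset,F_1,\ldots,F_n$ such that $F_1=s$, $F_n=t$, and for $1\le i<n$
\[
s(F_i)=s(F_{i+1})\ \text{ if $i$ is odd},\qquad t(F_i)=t(F_{i+1})\ \text{ if $i$ is even}.
\]
\end{theorem}

\begin{proof}
If $d=1$, take the cycle $\emptyset,s,Q,t$.
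If $d\ge2$, Propositions \ref{linked} and \ref{twopartitions} give a Hamiltonian cycle whose edges lie alternately in blocks of $\mC^-$ and of $\mC^+$.
The blocks containing the empty face are $\{\emptyset,s\}\in\mC^-$ and $\{\emptyset,t\}\in\mC^+$, so its neighbours on the cycle are $s$ and $t$.
Traverse the cycle from $\emptyset$ towards $s$.
Then $\{F_i,F_{i+1}\}$ lies in a block of $\mC^+$ for odd $i$, and in a block of $\mC^-$ for even $i$.
The claim follows from the last paragraph of Construction \ref{partitions}.
\end{proof}

\begin{remark}
The proof is constructive.
Its ingredients are matroid intersection, bipartite matching, an Euler tour and the recursion of Appendix \ref{appendix}.
Given $L(Q)$ and the order of the vertices by height, it produces the cycle in time polynomial in the number of faces.
\end{remark}

\subsection{Spheres and fans}
In this subsection we replace the boundary of a simplicial polytope by an abstract simplicial complex.

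\begin{notation}
Let $\Delta$ be a pure simplicial complex whose facets have $d\ge1$ vertices.
We assume that $\Delta$ is a \emph{pseudomanifold}: every face with $d-1$ vertices, called a \emph{ridge}, lies in exactly two facets, and any two facets are joined by a sequence of facets in which consecutive members share a ridge.
We write $\widehat\Delta$ for the poset of faces of $\Delta$, including the empty face, with a greatest element $\hat1$ adjoined.
\end{notation}

\begin{definition}
A \emph{two-sided partitioning} of $\Delta$ assigns to each facet $F$ a subset $R(F)\subseteq F$ so that the intervals $[R(F),F]$ partition $\Delta$, and so do the intervals $[F\setminus R(F),F]$.
\end{definition}

\begin{theorem}\label{twosided}
If the pseudomanifold $\Delta$ has a two-sided partitioning, then the cover graph of $\widehat\Delta$ has a Hamiltonian cycle.
\end{theorem}

\begin{proof}
The empty face lies in exactly one interval of each family.
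So exactly one facet has $R(F)=\emptyset$, and exactly one has $R(F)=F$.
Hence each family has exactly one interval which consists of a facet alone.
Adjoining $\hat1$ to these two intervals gives two cube partitions of the cover graph.

Let $\rho$ be a ridge, contained in the facets $F$ and $F'$.
In each family, $\rho$ lies in the interval of $F$ or in that of $F'$.
It cannot lie in both intervals of $F$, since it would then contain $R(F)$ and $F\setminus R(F)$.
The same holds for $F'$.
So $\rho$ shares a block with $F$ and a block with $F'$.
It follows that all facets are equivalent under the relation generated by the two partitions.
Every block contains a facet, so the partitions are linked, and Proposition \ref{twopartitions} applies.
\end{proof}

\begin{corollary}\label{spheres}
Let $d\ge1$, and let $\Delta$ be a shellable simplicial $(d-1)$-sphere or the simplicial complex of a complete simplicial fan in $\bR^d$.
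Then the cover graph of $\widehat\Delta$ has a Hamiltonian cycle.
\end{corollary}

\begin{proof}
In both cases $\Delta$ triangulates a sphere, and so is a pseudomanifold.
We check that the usual partitionings are two-sided.

Suppose that $\Delta$ has a shelling.
Let $R(F)$ be the set of $x\in F$ such that $F\setminus\{x\}$ lies in an earlier facet.
The intervals $[R(F),F]$ partition $\Delta$, and the number of facets with $|R(F)|=k$ is the entry $h_k$ of the $h$-vector \cite[Section 8.3]{Ziegler}.
Let $\sigma$ be a face and $F$ the last facet containing it.
For $x\in F\setminus\sigma$, the second facet through the ridge $F\setminus\{x\}$ contains $\sigma$, and so precedes $F$.
Thus $F\setminus R(F)\subseteq\sigma$, and the intervals $[F\setminus R(F),F]$ cover $\Delta$.
By the Dehn--Sommerville relations $h_k=h_{d-k}$ for simplicial spheres \cite{Klee}, their sizes add up to
\[
\sum_{k=0}^d h_k2^k=\sum_{k=0}^d h_k2^{d-k}=|\Delta|.
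\]
So they are pairwise disjoint.

Suppose that $\Delta$ comes from a complete simplicial fan, and identify its vertices with generators of the rays.
Choose $z\in\bR^d$ outside the linear spans of the ridges.
Each facet $F$ is a basis of $\bR^d$ in which $z$ has no zero coordinate.
Let $R(F)$ be the set of elements of $F$ at which the coordinate of $z$ is negative.
Let $\sigma$ be a face and $p$ the sum of its elements.
For all small $\delta>0$, the point $p+\delta z$ lies in the cone spanned by $F$ if and only if $R(F)\subseteq\sigma\subseteq F$, and in that case it lies in the interior of the cone.
The maximal cones cover $\bR^d$ and have disjoint interiors, so this happens for exactly one $F$.
Thus the intervals $[R(F),F]$ partition $\Delta$.
Replacing $z$ by $-z$ replaces $R(F)$ by $F\setminus R(F)$, which gives the second partition.
\end{proof}

\appendix

\section{Pairings of the hypercube}\label{appendix}

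\subsection{Fink's argument}
The following proof is that of \cite{Fink}, in our terminology.

\begin{proof}[Proof of Theorem \ref{fink}]
We use induction on $k$.
For $k=1$ the only pairing is a perfect matching, and it is linked with itself.
Let $k\ge2$, and let $M$ be a pairing of the vertices of $\square^k$.
Choose a coordinate in which the two members of some pair of $M$ differ.
It divides $\square^k$ into two copies $C_0$ and $C_1$ of $\square^{k-1}$.
Let $M_i$ be the set of pairs of $M$ inside $C_i$, and let $X_i$ be the set of vertices of $C_i$ whose partner lies in the other half.
Each $X_i$ is nonempty and has even size.

Choose any pairing $R_0$ of $X_0$.
By induction, $M_0\cup R_0$ is linked with a perfect matching $N_0$ of $C_0$.
Deleting $R_0$ from the resulting cycle leaves disjoint paths which cover $C_0$ and whose ends are the elements of $X_0$.
Prolong each path at both ends by the pairs of $M$ which lead to $C_1$.
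The ends of the prolonged paths form a pairing $R_1$ of $X_1$.
By induction again, $M_1\cup R_1$ is linked with a perfect matching $N_1$ of $C_1$.
In the resulting cycle, replace each pair of $R_1$ by its path.
This gives a single cycle through all vertices of $\square^k$ which consists of $M$ and $N_0\cup N_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Listing}
N.~Behrooznia, S.~Brenner, A.~Merino, T.~M\"utze, C.~Rieck and F.~Verciani.
Listing faces of polytopes.
arXiv:2412.02584. Extended abstract in \emph{Proceedings of SODA 2026}.

\bibitem{BM}
H.~Bruggesser and P.~Mani.
Shellable decompositions of cells and spheres.
\emph{Math. Scand.} 29 (1971), 197--205.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{Fink}
J.~Fink.
Perfect matchings extend to Hamilton cycles in hypercubes.
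\emph{J. Combin. Theory Ser. B} 97 (2007), 1074--1076.

\bibitem{Gregor}
P.~Gregor.
Perfect matchings extending on subcubes to Hamiltonian cycles of hypercubes.
\emph{Discrete Math.} 309 (2009), 1711--1713.

\bibitem{Hall}
P.~Hall.
On representatives of subsets.
\emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{Kalai}
G.~Kalai.
A simple way to tell a simple polytope from its graph.
\emph{J. Combin. Theory Ser. A} 49 (1988), 381--383.

\bibitem{Klee}
V.~Klee.
A combinatorial analogue of Poincar\'e's duality theorem.
\emph{Canad. J. Math.} 16 (1964), 517--531.

\bibitem{KO}
P.~Kleinschmidt and S.~Onn.
Signable posets and partitionable simplicial complexes.
\emph{Discrete Comput. Geom.} 15 (1996), 443--466.

\bibitem{KS}
P.~Kleinschmidt and Z.~Smilansky.
New results for simplicial spherical polytopes.
In \emph{Discrete and Computational Geometry}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 6, Amer. Math. Soc., 1991, 187--197.

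\bibitem{Kozlov}
D.~Kozlov.
\emph{Combinatorial Algebraic Topology}.
Springer, 2008.

\bibitem{Kreweras}
G.~Kreweras.
Matchings and Hamiltonian cycles on hypercubes.
\emph{Bull. Inst. Combin. Appl.} 16 (1996), 87--91.

\bibitem{McMullen}
P.~McMullen.
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17 (1970), 179--184.

\bibitem{Mutze}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem{Romaniello}
F.~Romaniello.
The Pairing-Hamiltonian property in Cartesian products of graphs.
arXiv:2609.21682.

\bibitem{Ziegler}
G.~M.~Ziegler.
\emph{Lectures on Polytopes}.
Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
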